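# Algebraic ER=EPR and Modular Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algebraic ER=EPR diagnoses a wormhole by the type of a large-$N$ algebra. Classical and quantum wormholes can both give type III$_1$, and are told apart by a separate "classical condition" on the bulk. We replace this condition by a quantity computed from modular flow. For a scalar field in any Hadamard state, Gaussian or not, we prove that the zero-frequency modular response to a shift $u$ of the field equals $\frac12\int_\gamma u^2$, where $\gamma$ is the edge of the entanglement wedge. No symmetry is assumed. In Gaussian states, the expectation value of the Connes cocycle then decays in modular time at the exact rate $\int_\gamma u^2$. If occupation numbers are bounded, there is a dichotomy: either the wormhole is classical and the response is nonzero, or the single-trace modular spectrum has a gap. This separates an evaporating black hole before and after the Page time. For a marginal coupling, the decay rate gives the area of the quantum extremal surface through a modular version of $\eta/s=1/4\pi$.

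## 1 Introduction

The idea that entanglement holds spacetime together [2] takes a sharp form as $G_N\to0$. The standard illustration is the thermofield double. Above the Hawking–Page temperature, an Einstein–Rosen bridge joins the two boundaries and the large-$N$ algebra of each is type III$_1$. Below it, the bulk is disconnected and the algebras are type I [3].

Engelhardt and Liu [1] turned this into a general proposal. Type I means that the bulk is disconnected. Type III$_1$ together with a *classical condition*, which limits the size and fluctuations of bulk geometric invariants, means a classical wormhole. An algebra not of type I in a state that violates the condition means a quantum wormhole.

The type alone cannot do this job. An evaporating black hole has type III$_1$ algebras on both sides of the Page time, but only afterwards does it have a nonempty quantum extremal surface (QES) [1, 4]. Ref. [1] therefore left two problems open: to distinguish the two cases intrinsically, and to detect the area term of the generalized entropy.

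Three lines of work bear on these problems:

1. Gesteau and Liu [5] proposed that two systems share a QES when their *modular depth* is infinite, meaning that no finite interval of modular flow of boundary operators generates the whole algebra. They also stressed that a horizon requires arbitrarily low frequencies. Engelhardt and Gesteau [6] have since distinguished area from bulk entanglement operationally, using tensor network models.

2. Faulkner and Lewkowycz [7] argued that the zero-frequency part of a modular-flowed operator is an integral of the bulk field over the entangling surface. Their derivation is for Gaussian states and makes assumptions about the flow at late modular time.

3. A Killing horizon is dissipative. It decoheres superpositions at a constant rate [8] and has a viscosity fixed by its area [9].

A generic QES lies on no Killing horizon, and its modular Hamiltonian is nonlocal and unknown. We ask:

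*Is there a transport coefficient for modular flow that detects the QES in a general state, and can it be computed exactly?*

The coefficient we use is the modular analogue of a Kubo integral,
$$
Z(O)=\lim_{\epsilon\to0}\int ds\,e^{-\epsilon|s|}\,\langle O\,O(s)\rangle,\qquad O(s)=\Delta^{is}O\Delta^{-is}.\tag{1}
$$
We call it the modular viscosity. Our main results are as follows.

1. We prove an exact formula for the zero-frequency response to a compactly supported shift of the field, in any Hadamard state and for any smooth edge $\gamma$ (Theorem 1).

2. In Gaussian states, a shift with field profile $u_0$ obeys
$$
\big|\,\mathrm{Tr}\,\rho^{1-is}\rho_u^{\,is}\,\big|=\exp\Big(-|s|\int_\gamma u_0^2\,dA+o(|s|)\Big),\tag{2}
$$
where the left side is defined by the Connes cocycle (Theorem 2).

3. For Gaussian states with bounded occupation numbers, there is a classical wormhole if and only if $Z(O)>0$ for some single-trace $O$ (Theorem 3). This condition implies type III$_1$ and makes the classical condition unnecessary. It also resolves an example that neither type nor modular depth resolves.

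4. Combined with the Euclidean dictionary, (2) gives the area of the QES from boundary density matrices.

Along the way we prove the formula of [7] inside two-point functions. That formula is theirs. To our knowledge, its proof without assumptions on the modular flow is new, as are the results listed above.

**Assumptions, Conventions, and Notation**

On the bulk side:

- We work at leading order in $G_N$, with a real scalar $\phi$ on a fixed smooth background. The slice $\Sigma$ passes through the QES and may be noncompact or disconnected.
- The open set $\Sigma_R\subset\Sigma$ is a slice of the entanglement wedge of $R$, and $\Sigma_L$ is the interior of its complement. Their common boundary $\gamma$ is smooth and may be empty. Conformal infinity is not part of $\gamma$.
- A *classical wormhole* means $\gamma\neq\varnothing$, so that a path of finite length leads from one wedge into the other. This is the notion of Secs. 2.3 and 2.4 of [1].

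On the boundary:

- As in [1], the large-$N$ algebra $\mathcal A_R$ is identified with the wedge algebra, and their modular data are identified [3, 10]. The limit $N\to\infty$ is taken before $s\to\infty$. The theorems are statements about the bulk field, and their boundary reading uses this identification.
- A single-trace operator is one that is linear in the field. Its modular flows count as single-trace.

**Plan of the paper**

Section 2 proves the edge formula. Section 3 derives the decay law and the connectivity criterion, and gives examples. Section 4 extracts the area, and Section 5 discusses the limits of the results. Two technical arguments are in the appendices.

## 2 The Modular Viscosity of an Edge

### 2.1 Setup

Let $V$ be the space of real Cauchy data $a=(a_0,a_1)\in C_c^\infty(\Sigma)^2$. Put
$$
\Phi(a)=\int_\Sigma(a_1\phi-a_0\pi),\qquad \{a,b\}=\int_\Sigma(a_0b_1-a_1b_0),
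$$
so that $[\Phi(a),\Phi(b)]=i\{a,b\}$. The unitary $e^{i\Phi(a)}$ shifts $(\phi,\pi)$ by $a$. Write $[a]=\Phi(a)\Psi$, where $\Psi$ is the state. Then $\mathrm{Im}\langle[a],[b]\rangle=\frac12\{a,b\}$.

Our only assumption about the state in this section is the following.

**(H)** *The symmetrized two-point functions of $\phi$ and $\pi$ on $\Sigma$ are classical pseudodifferential operators. The operators $\langle\pi\pi\rangle$ and $\langle\phi\phi\rangle$ have orders $1$ and $-1$, with principal symbols $|\xi|/2$ and $1/(2|\xi|)$.*

Every Hadamard state satisfies (H) [11]. By (H), the map $a\mapsto[a]$ extends continuously to compactly supported data in $H^{1/2}\oplus H^{-1/2}$. Since $\gamma$ is smooth, such data supported in $\overline{\Sigma_R}$ are limits of smooth data supported in $\Sigma_R$, and likewise for $\Sigma_L$.

Let $\mathcal K$ be the closure of $\{X\Psi:X=X^\dagger\in\mathcal A_R\}$. It is a real subspace with two properties:
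$$
[a]\in\mathcal K\ \text{ if }\operatorname{supp}a\subset\overline{\Sigma_R},\qquad
\mathrm{Im}\langle[a],\mathcal K\rangle=0\ \text{ if }\operatorname{supp}a\subset\overline{\Sigma_L}.\tag{3}
$$
The proof uses only (3), so it applies to any closed real subspace with these properties.

Let $P$ be the projection onto $\mathcal K$ for the inner product $\mathrm{Re}\langle\cdot,\cdot\rangle$. We take $\Psi$ to be separating and write $K=-\log\Delta$. The operator $T=Pi|_{\mathcal K}$ is antisymmetric, and a standard identity [12] gives
$$
T=i\tanh(K/2)\quad\text{on }\mathcal K.\tag{4}
$$
For $f\in\mathcal K$ define
$$
Z_\epsilon(f)=\int ds\,e^{-\epsilon|s|}\langle f,\Delta^{is}f\rangle=\Big\langle f,\frac{2\epsilon}{\epsilon^2+K^2}f\Big\rangle,\qquad Z(f)=\lim_{\epsilon\to0}Z_\epsilon(f).
$$
For $f=O\Psi$ this is (1).

Finally, for $u\in V$ put $f_u=Pi[u]$. This vector represents the first-order change of the state on $\mathcal A_R$ under the shift $u$: the expectation value of a self-adjoint $X$ changes by $2\,\mathrm{Re}\langle f_u,X\Psi\rangle$.

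### 2.2 The edge formula

**Theorem 1.** *Assume (H).*

*(a) Let $f\in\mathcal K$. Suppose that $\mathrm{Re}\langle f,\phi(g)\Psi\rangle=\int Gg$ for all $g\in C_c^\infty(\Sigma_R)$ supported near $\gamma$, where $G$ is smooth in a neighborhood of $\gamma$. Then*
$$
\liminf_{\epsilon\to0}Z_\epsilon(f)\ \ge\ 2\int_\gamma G^2\,dA .
$$

*(b) For all $u\in V$ and $y\in\mathcal K$,*
$$
Z(f_u+Ty)=\frac12\int_\gamma u_0^2\,dA .\tag{5}
$$

The right side of (5) does not depend on the state, the mass, or the geometry away from $\gamma$. We will obtain it without finding $K$, by squeezing $Z$ between two variational bounds.

### 2.3 Proof of the edge formula

**Variational bounds.** Define $Q_\epsilon(f)=\langle f,(\epsilon^2+T^*T)^{-1}f\rangle$. By (4) and the inequality $0\le\coth^2t-t^{-2}\le1$,
$$
0\le\epsilon Q_\epsilon(f)-Z_{2\epsilon}(f)\le\epsilon\|f\|^2 .
$$
We may therefore work with $\epsilon Q_\epsilon$. For every nonzero $z\in\mathcal K$,
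$$
\frac{(\mathrm{Re}\langle f,z\rangle)^2}{\epsilon^2\|z\|^2+\|Tz\|^2}\ \le\ Q_\epsilon(f)\ \le\ \epsilon^{-2}\|f-Tz\|^2+\|z\|^2 .\tag{6}
$$
The left inequality is Cauchy–Schwarz. For the right one, let $q=(\epsilon^2+T^*T)^{-1}f$. Then
$$
Q_\epsilon=\epsilon^2\|q\|^2+\|Tq\|^2=\mathrm{Re}\langle f-Tz,q\rangle-\mathrm{Re}\langle z,Tq\rangle ,
$$
and Cauchy–Schwarz applies again.

In particular $Q_\epsilon(Ty)\le\|y\|^2$. Since $Q_\epsilon^{1/2}$ is a norm, adding $Ty$ to $f$ does not change the limit of $\epsilon Q_\epsilon(f)$.

Locality enters through a consequence of (3):
$$
Pi[a]=Pi[b]\quad\text{whenever }a-b\text{ is supported in }\overline{\Sigma_L}.\tag{7}
$$
Thus we can bound the norm of $Pi[a]$ by the norm of *any* continuation of $a$ across the edge.

**Trial functions.** Use Gaussian normal coordinates $(x,Y)$ near $\gamma$, with $x>0$ in $\Sigma_R$. Fix a nonzero $b\in C_c^\infty(\gamma)$ and let $B=\int_\gamma b^2\,dA$. Let $\eta(x)$ be a smooth cutoff of small support, equal to $1$ near $x=0$. For small $\lambda>0$ define
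$$
h_\lambda=\eta\,x_+^\lambda,\qquad w_\lambda=\eta\,(1-|x|^\lambda).
$$

**Lemma 1.** *As $\lambda\to0$,*
$$
\|[(h_\lambda b,0)]\|^2,\ \ \|[(0,h_\lambda'b)]\|^2\ \le\ \frac{B}{4\pi\lambda}\,(1+o(1)),
$$
$$
\|[(w_\lambda b,0)]\|^2,\ \ \|[(0,w_\lambda'b)]\|^2\ \le\ \frac{\pi\lambda B}{4}\,(1+o(1)).
$$

The proof is in Appendix A. From now on we set $\lambda=\epsilon/\pi$.

**Proof of (a).** Let $v=(0,-w_\lambda'b)$, and let $g$ be its restriction to $x>0$:
$$
g=\big(0,\,(h_\lambda'-\theta(x)\eta')\,b\big).
$$
The term $\theta\eta'$ is smooth and independent of $\lambda$, so Lemma 1 gives $\|[g]\|^2\le\frac{B}{4\epsilon}(1+o(1))$. By (7) we have $T[g]=Pi[v]$, so $\|T[g]\|^2\le\frac{\epsilon B}{4}(1+o(1))$.

As $\lambda\to0$, the function $-\theta w_\lambda'$ tends to $\delta(x)$ as a measure. Hence $\mathrm{Re}\langle f,[g]\rangle\to\int_\gamma Gb\,dA$. Taking $z=[g]$ in the left inequality of (6),
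$$
\liminf_{\epsilon\to0}\,\epsilon Q_\epsilon(f)\ \ge\ \frac2B\Big(\int_\gamma Gb\,dA\Big)^2 .
$$
The supremum over $b$ gives (a). $\square$

**Proof of (b).** We may take $y=0$. Since $\mathrm{Re}\langle f_u,\phi(g)\Psi\rangle=\frac12\int u_0g$, part (a) with $G=u_0/2$ gives the lower bound.

For the upper bound, take $b=u_0|_\gamma$ and put $r=u-(\eta b,0)$. The first component of $r$ vanishes on $\gamma$. Its restrictions to the two sides of $\gamma$ therefore lie in $H^1\oplus L^2$, and (7) shows that $f_r$ is in the range of $T$. So $r$ does not contribute to the limit, which settles the case $b=0$.

It remains to treat $u=(\eta b,0)$. The difference $\eta-h_\lambda-w_\lambda$ is supported in $x\le0$, so
$$
f_u=T[(h_\lambda b,0)]+Pi[(w_\lambda b,0)] .
$$
Taking $z=[(h_\lambda b,0)]$ in the right inequality of (6) and using Lemma 1,
$$
\epsilon Q_\epsilon(f_u)\le\Big(\frac B4+\frac B4\Big)(1+o(1)).
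$$
This matches the lower bound. $\square$

## 3 Connectivity from Modular Flow

Large-$N$ factorization makes the state Gaussian, which we now assume, with one-point functions subtracted. Let $H$ be the closure of $\{[a]:\operatorname{supp}a\subset\Sigma_R\}$ in the one-particle space. It satisfies (3), and the modular operator of $\mathcal A_R$ is the second quantization of that of $H$ [13].

In this section $P$, $T$ and $K$ refer to $H$, so $K$ is the modular Hamiltonian on single-trace operators. If $\Psi$ is not separating, then $H\cap iH$ splits off as a type I factor in a pure state. On it $|T|=1$, and we discard it.

### 3.1 Decay of the Connes cocycle

Let $\omega$ be the state of $\Psi$ on $\mathcal A_R$. For $f\in H$, let $\omega_f$ be the Gaussian state with the same covariance and with one-point function $\langle\Phi(a)\rangle=2\,\mathrm{Re}\langle f,[a]\rangle$. The shift $u$ produces $\omega_{f_u}$, and the vector $e^O\Psi$ produces $\omega_{O\Psi}$ after normalization. Define
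$$
L_f(s)=\omega\big([D\omega_f:D\omega]_s\big).
$$
When density matrices exist, this equals $\mathrm{Tr}\,\rho^{1-is}\rho_f^{is}$.

**Theorem 2.** *If $Z(f)$ exists and is finite, then*
$$
\Gamma(f):=-\lim_{|s|\to\infty}\frac{\log|L_f(s)|}{|s|}=2Z(f).
$$
*In particular, under (H), equation (2) holds for every $u\in V$.*

*Proof.* Let $m_f$ be the spectral measure of $K$ in $f$. We first show that
$$
-\log|L_f(s)|=\int(1-\cos sk)\coth^2(k/2)\,dm_f(k).\tag{8}
$$
Closely related formulas for coherent states appear in [14].

Write $W(y)$ for the Weyl operator of a one-particle vector $y$. Suppose first that $f=Ty$ with $y\in H$. Then $W(y)\in\mathcal A_R$ implements the shift, and the cocycle is $W(y)W(-\Delta^{is}y)$. Its expectation value has modulus $\exp(-\frac12\|(1-\Delta^{is})y\|^2)$. Together with (4), this is (8).

In general, finiteness of $Z(f)$ excludes an atom of $m_f$ at $0$. So $f$ is a limit of vectors in the range of $T$, and it suffices to check that both sides of (8) are continuous in $f$. The right side is continuous because its integrand is bounded at fixed $s$. For the left side, $\omega_f$ is the faithful vector state of $W(-if)\Psi$, which is norm continuous in $f$. Cocycles converge strongly when faithful normal states converge in norm to a faithful state [15]. This proves (8).

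Next, $Z_\epsilon(f)/2\pi$ is the Poisson integral of the positive measure $m_f$ at the point $i\epsilon$. Loomis's converse of Fatou's theorem [16] states that a finite limit of this integral is also the symmetric derivative of the measure:
$$
m_f([-\kappa,\kappa])/2\kappa\ \to\ Z(f)/2\pi\qquad(\kappa\to0).
$$
The even parts of the rescaled measures $|s|\,m_f(\,\cdot\,/|s|)$ therefore converge vaguely to $Z(f)\,dk/2\pi$. Their mass in $[-r,r]$ is at most a constant times $r$, uniformly in $s$.

Replacing $\coth^2(k/2)$ by $4/k^2$ changes (8) by at most $2\|f\|^2$. Hence
$$
\Gamma(f)=\frac{Z(f)}{2\pi}\int\frac{4(1-\cos k)}{k^2}\,dk=2Z(f).\qquad\square
$$

This is already a connectivity criterion, with no assumption about infinity: $\gamma\ne\varnothing$ if and only if some compactly supported shift has $\Gamma>0$. It extends the decoherence law of [8] from Killing time to modular time.

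### 3.2 Algebraic ER=EPR without the classical condition

A boundary criterion should refer only to operators in $\mathcal A_R$. Their correlations with the bulk field are not compactly supported, so we need some control at infinity.

Choose a lapse $\mathcal N>0$ and $m^2\ge0$ such that
$$
\tfrac12\int_\Sigma\mathcal N\,(\pi^2+|\nabla\phi|^2+m^2\phi^2)
$$
has a gapped ground state. This Hamiltonian need not generate a symmetry. Let $\|a\|_0^2$ be the variance of $\Phi(a)$ in its ground state. We assume:

**(B)** *There is a constant $C>1$ with $\|[a]\|^2\le C\|a\|_0^2$ for all $a\in V$.*

This says that occupation numbers are bounded. A number-diagonal state with at most $\bar n$ quanta per mode has $C=2\bar n+1$. Unlike the classical condition, (B) allows infinite volume and infinite entanglement, and it is compatible with every kind of connectivity.

For example, (B) holds in time-symmetric states prepared on a smooth asymptotically hyperbolic saddle, such as the Hartle–Hawking state. There $\langle\pi(g)^2\rangle$ is the least Euclidean action of an extension of $g$, and $\langle\phi(g)^2\rangle$ is the dual form. The reference vacuum has the same description on the cylinder $\mathcal N^2d\tau^2+ds_\Sigma^2$. With $\mathcal N$ chosen to match the AdS ends, the two geometries are uniformly equivalent in a collar of $\Sigma$. Cutting off an extension to the collar costs a bounded factor, by the Poincaré inequality, so the forms are comparable.

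Call a single-trace operator $O$ *regular* if $\mathrm{Re}\langle O\phi\rangle$ and $\mathrm{Re}\langle O\pi\rangle$ are smooth near $\gamma$. Write $G_O=\mathrm{Re}\langle O\phi\rangle$. By (H), smoothly smeared bulk fields are regular.

**Theorem 3.** *Let $\Psi$ be Gaussian and satisfy (H) and (B). Let $\gamma$ be compact and $\mathcal A_R$ a factor. The following are equivalent:*

1. *There is a classical wormhole.*
2. *$Z(O)>0$ for some single-trace $O\in\mathcal A_R$.*
3. *The single-trace modular spectrum is gapless: $0\in\operatorname{spec}K$.*

*When these hold, $\mathcal A_R$ is type III$_1$, and all regular $O,O'$ satisfy*
$$
\lim_{\epsilon\to0}\int ds\,e^{-\epsilon|s|}\langle O'\,O(s)\rangle=2\int_\gamma G_{O'}\,G_O\,dA .\tag{9}
$$
*When they fail, $Z$ vanishes identically and*
$$
|K|\ \ge\ \log\frac{C+1}{C-1}.\tag{10}
$$
*If $\gamma=\varnothing$ and $\mathcal A_R=\mathcal A_L'$, then (10) follows from (B) on either one of $\Sigma_R$ and $\Sigma_L$.*

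For these states the classification of [1] can therefore be read off from the algebra and its modular flow:

| Bulk | Type of $\mathcal A_R$ | Single-trace modular spectrum |
|---|---|---|
| Disconnected | I | gapped, $Z=0$ |
| Quantum wormhole | not I | gapped, $Z=0$ |
| Classical wormhole | III$_1$ | gapless, $Z$ given by (9) |

Equation (9) is the zero mode formula of [7], paired with $O'$. Their coefficient $4\pi$ refers to a modular time $2\pi$ times ours.

The proof uses two properties of the reference vacuum. If $\varpi$ is its one-particle Hamiltonian on $L^2(\Sigma,\mathcal N^{-1}dV)$, then
$$
\|a\|_0^2=\tfrac12\|\varpi^{1/2}a_0\|^2+\tfrac12\|\varpi^{-1/2}\mathcal Na_1\|^2 .
$$
Let $E_0$ be the completion of $V$ in this norm. First, every bounded functional on $E_0$ has the form $\frac12\{u,\cdot\}$ with $u\in E_0$, and its norm is $\|u\|_0$.

Second, multiplication by a bounded smooth function with compactly supported gradient is bounded on $E_0$. Indeed, it is bounded on $L^2$, and on $\operatorname{Dom}\varpi$ because of the gap. Interpolation and duality then give the claim.

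**Lemma 2.** *Assume (H) and (B), with $\gamma$ compact. Let $\zeta$ be a one-particle vector whose profile $u=2\,\mathrm{Re}\langle\zeta,(\phi,\pi)\Psi\rangle$ is smooth near $\gamma$. Then $Z(P\zeta)=\frac12\int_\gamma u_0^2\,dA$.*

*Proof.* We have $\mathrm{Re}\langle\zeta,[a]\rangle=\frac12\{u,a\}$. By (B) this functional is bounded on $E_0$, so $u\in E_0$.

Choose $\chi\in C_c^\infty(\Sigma)$ equal to $1$ near $\gamma$ and supported where $u$ is smooth. Put $\vartheta=(1-\chi)1_{\Sigma_R}$. If $u^{(n)}\in V$ converges to $u$ in $E_0$, then $\vartheta u^{(n)}$ converges in $E_0$. By (B), the vectors $[\vartheta u^{(n)}]$ converge to some $y\in H$.

On data supported in $\Sigma_R$ we have $\{u,\cdot\}=\{\chi u,\cdot\}+\{\vartheta u,\cdot\}$. Hence $P\zeta=f_{\chi u}+Ty$, and Theorem 1(b) applies. $\square$

*Proof of Theorem 3.* Lemma 2 with $\zeta=O\Psi$ gives $Z(O)=2\int_\gamma G_O^2\,dA$. Polarization gives the real part of (9). The imaginary part at finite $\epsilon$ is bounded by $Z_\epsilon(TO'\Psi)^{1/2}Z_\epsilon(O\Psi)^{1/2}$, which tends to zero.

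$1\Rightarrow2$. By (H), $\langle\phi(X)\phi(Y)\rangle$ diverges as $X\in\Sigma_R$ approaches $Y\in\gamma$. So some $O=\phi(g)$ with $g\in C_c^\infty(\Sigma_R)$ has $G_O\not\equiv0$ on $\gamma$.

$2\Rightarrow3$. If $K$ has a gap, then $Z_\epsilon=O(\epsilon)$.

$3\Rightarrow1$. Suppose $\gamma=\varnothing$. Then $\Sigma_R$ is a union of components of $\Sigma$, and $E_0$ splits accordingly. Let $f\in H$. By (B) on $\Sigma_R$, the functional $\mathrm{Re}\langle f,[\,\cdot\,]\rangle$ equals $\frac12\{u,\cdot\}$ there, with $u$ supported in $\Sigma_R$ and $\|u\|_0\le\sqrt C\|f\|$. Then $y=[u]\in H$ satisfies $Ty=f$ and $\|y\|\le C\|f\|$.

A surjective antisymmetric operator is injective, so $|T|\ge1/C$. By (4), this is (10).

For the last statement, let $H'=(iH)^\perp$ be the symplectic complement of $H$, and let $P'$ be its projection. For $f\in H$ we have $\|Tf\|^2=\|f\|^2-\|P'f\|^2$. Thus $|T|\ge1/C$ is equivalent to $\|P'P\|^2\le1-C^{-2}$, which is symmetric in $H$ and $H'$. When $\mathcal A_R=\mathcal A_L'$, the subspace $H'$ is the one belonging to $\Sigma_L$.

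That condition 3 forces type III$_1$ is shown in Appendix B. $\square$

### 3.3 Examples

#### 3.3.1 The Rindler wedge

For a massive field in two dimensions, $\langle\phi\phi\rangle=K_0(md)/2\pi$ at spacelike distance $d$, and modular flow is a boost. After a shift of the $s$ contour, the left side of (9) for fields at distances $x$ and $x'$ from the edge is
$$
\frac1{2\pi}\int ds\,K_0\Big(m\sqrt{x^2+x'^2+2xx'\cosh2\pi s}\Big)=2\,\frac{K_0(mx)}{2\pi}\,\frac{K_0(mx')}{2\pi}.
$$
This confirms the coefficient.

#### 3.3.2 An infinite throat

Take a complete static background with one AdS end and one infinite cylindrical end on which the lapse is constant. Put a massive field on two copies of it, in the thermofield double state. The spectrum is continuous, so the algebras are type III$_1$. The QES is empty, and this is a quantum wormhole in the sense of [1].

Modular flow is time translation here, and it propagates at finite speed. Boundary operators flowed for any finite time commute with fields far down the throat. The modular depth is therefore infinite on both sides, just as for a black hole.

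However, (B) holds, so the spectrum is gapped and $Z=0$. The modular viscosity correctly reports that there is no edge.

#### 3.3.3 The evaporating black hole

Following [1], we decouple the reservoir at the time of interest and disregard entanglement across the AdS boundary. Take a probe field of mass $m>0$ in the reservoir, and describe its radiation by Hawking's Gaussian state [17].

Each emitted wave packet has occupation number at most $(e^{\beta_*m}-1)^{-1}$, where $\beta_*^{-1}$ is the highest temperature reached so far. So (B) holds in the reservoir with $C=\coth(\beta_*m/2)$.

Before the Page time the QES is empty. The last statement of Theorem 3 then gives, for the black hole algebra,
$$
|K|\ge\beta_*m,\qquad Z=0 .
$$
This needs no description of the long interior. The bound is independent of the number of quanta emitted, so it survives the limit in which the algebra becomes type III$_1$.

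After the Page time the wedge ends on a nonempty QES $\gamma$. Theorem 1(a) gives
$$
\liminf_{\epsilon\to0}Z_\epsilon(O)\ge2\int_\gamma G_O^2\,dA ,
$$
which is positive for suitable $O$. The passage from a quantum to a classical wormhole is thus the closing of a modular gap.

## 4 The Area Term

By Theorem 2, any shift with $u_0=1$ on a compact edge has $\Gamma=\mathrm{Area}(\gamma)$. To select such shifts from the boundary, we use the Euclidean dictionary for coherent states [18]. This is an additional physical input.

Consider a time-symmetric state prepared on a smooth asymptotically hyperbolic saddle. Suppose the CFT has a marginal coupling dual to a massless scalar $\varphi$ with action $\frac1{16\pi G_N}\int\frac12(\partial\varphi)^2$. Perturb the coupling in the preparation by a smooth source $j=O(\sqrt{G_N})$ that vanishes near the final slice.

The result is a coherent state with $u_0=\varphi_j/\sqrt{16\pi G_N}$. Here $\varphi_j$ is the harmonic function whose boundary values are $j$ and its time reflection. Lemma 2 and Theorem 2 give
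$$
\Gamma(j)=\frac1{16\pi G_N}\int_\gamma\varphi_j^2\,dA .
$$
If $|j|\le j_0$, the maximum principle gives $|\varphi_j|\le j_0$. If $j$ increases to $j_0$ everywhere off the final slice, then $\varphi_j\to j_0$ on $\gamma$, because that slice has zero harmonic measure. Therefore
$$
\frac{\mathrm{Area}(\gamma)}{4G_N}=4\pi\sup_{|j|\le j_0}\frac{\Gamma(j)}{j_0^2}.\tag{11}
$$

The right side involves only the reduced boundary states $\rho$ and $\rho_j$. It returns the area term alone, with no contribution from the bulk entropy of the probe, and it vanishes for an empty QES. For the thermofield double, (11) is the relation $\eta/s=1/4\pi$ of [9]. Here it holds for surfaces that lie on no Killing horizon.

## 5 Discussion

We have shown that the edge of an entanglement wedge has a universal zero-frequency response to modular flow. Infinite bulk entanglement with bounded occupation numbers can reproduce the type of the algebra, but it cannot reproduce this response. For scalar probes satisfying our hypotheses, this answers the two questions of [1] recalled in the Introduction.

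### Apparent counterexamples

1. **A massless thermal gas.** In four-dimensional flat space at inverse temperature $\beta$, the thermal two-point function gives $Z(\phi(g))=(\int g)^2/2\pi\beta^2$, although there is no edge. The occupation numbers $1/\beta|p|$ are unbounded, so (B) fails. Compactly supported shifts still have $\Gamma=0$. This is why we used a massive probe in Sec. 3.3.3.

2. **Conformally coupled fields.** Rescale a static black hole exterior by a Weyl factor equal to $1$ near the boundary and to the inverse lapse near the horizon. The edge moves to infinite distance. For a conformally coupled field, the algebra, the state and all boundary correlators are unchanged. No boundary criterion based on that field can therefore work on all backgrounds. By Theorem 3, the rescaled state violates (B).

3. **Long or fluctuating wormholes.** The quantity $Z$ depends only on the reduced state. It treats the thermofield double as classically connected at all times, although [1] calls its very late slices quantum volatile. The crossed product examples of [1] involve fluctuating geometry and lie outside Theorem 3.

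### Future perspectives

1. **Gravitons.** A version of Theorem 1 for metric perturbations could remove the need for a marginal scalar in (11). It would have to handle the constraints at the edge.

2. **Finite $N$.** The decay (2) cannot continue forever when the spectrum of $\rho$ is discrete. It would be interesting to find the modular time at which it stops.

3. **Stringy edges.** The definition (1) makes sense at finite 't Hooft coupling. Whether all single-trace operators then see the same edge would test the stringy equivalence principle discussed in [5].

## Appendix A. Proof of Lemma 1

We first reduce to one dimension. Write the volume element as $\varrho(x,Y)\,dx\,dA$, with $\varrho(0,Y)=1$. Put $c(x)^2=\int_\gamma b^2\varrho\,dA$, so that $c$ is smooth and positive and $c(0)^2=B$.

Let $S$ be a pseudodifferential operator of order $\nu$ on $\Sigma$. The form $p\mapsto\langle pb,S\,pb\rangle$ is given by a pseudodifferential operator in $x$. Indeed, in a chart, and after a partition of unity in $Y$, its symbol is
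$$
\int dA\;b\,\varrho\int\frac{d^{n-1}\xi_Y}{(2\pi)^{n-1}}\,e^{i\xi_Y\cdot Y}\,S(x,Y;\xi_x,\xi_Y)\,\hat b(\xi_Y),\qquad n=\dim\Sigma .
$$
Since $\hat b$ decays rapidly, this is a symbol of order $\nu$. Setting $\xi_Y=0$ in $S$ changes it by a symbol of order $\nu-1$.

By (H), the forms $\|[(pb,0)]\|^2$ and $\|[(0,p'b)]\|^2$ are then both given by operators of order one with principal symbol $\frac12c(x)^2|\xi_x|$. Operators of order zero are locally bounded on $L^2$. So for $p$ supported in $\operatorname{supp}\eta$, both forms equal
$$
\tfrac12\big\langle cp,|\partial_x|\,cp\big\rangle+O(\|p\|_{L^2}^2).\tag{12}
$$
The error is negligible for our trial functions, since $\|h_\lambda\|_{L^2}^2=O(1)$ and $\|w_\lambda\|_{L^2}^2=O(\lambda^2)$.

To bound the main term we use Dirichlet's principle:
$$
\langle F|_{y=0},|\partial_x|F|_{y=0}\rangle\le\int_{y>0}|\nabla F|^2\qquad\text{for }F\in H^1\text{ of the upper half-plane.}
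$$
Let $(r,\alpha)$ be polar coordinates, and let $\kappa$ be a smooth extension of $c\eta$ supported in $r<1$. Since $\kappa^2=B+O(r)$,
$$
I_\lambda:=\int_{y>0}\kappa^2r^{2\lambda-2}\,dx\,dy=\frac{\pi B}{2\lambda}+O(1).
$$
Extend $ch_\lambda$ and $cw_\lambda$ by
$$
F_h=\kappa\,r^\lambda(1-\alpha/\pi),\qquad F_w=\kappa\,(1-r^\lambda).
$$
Using $0\le1-r^\lambda\le\lambda|\log r|$ for $r<1$, we find
$$
\|\nabla F_h\|\le(\pi^{-2}+\lambda^2)^{1/2}I_\lambda^{1/2}+O(1),\qquad
\|\nabla F_w\|\le\lambda I_\lambda^{1/2}+O(\lambda).
$$
The squares of the right sides are $\frac B{2\pi\lambda}(1+o(1))$ and $\frac{\pi\lambda B}2(1+o(1))$. In particular $h_\lambda,w_\lambda\in H^{1/2}$. Inserting these bounds in (12) proves the lemma. $\square$

## Appendix B. A gapless spectrum implies type III$_1$

Type III$_1$ for regions with an edge is usually derived from a scaling limit [19]. Here it follows from condition 3 of Theorem 3 alone.

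Since $\mathcal A_R$ is a factor, $\ker K=0$. Splitting $|K|$ into its continuous and pure point parts gives $\mathcal A_R=\mathcal A_c\otimes\mathcal A_p$. The tensor product of a type III$_1$ factor with any factor is type III$_1$, so it suffices to show that one of the two has this type.

Suppose the continuous part is nonzero. Then the vacuum is the only modular-invariant vector in its Fock space, so the centralizer of the state on $\mathcal A_c$ is trivial. This forces $\mathcal A_c$ to be type III$_1$ [20].

Otherwise, $\mathcal A_p$ is an infinite tensor product of oscillators in Gibbs states with Boltzmann factors $e^{-k_j}$. Because the spectrum is gapless, $k_j\to0$ along a subsequence. Given $t>0$, choose integers $n_j$ with $n_jk_j\to t$ along it, and pair each level $\ell<n_j$ with the level $\ell+n_j$.

The paired probabilities have ratio tending to $e^{-t}$. The lower levels have total weight $1-e^{-n_jk_j}$, and the sum of these weights over $j$ diverges. By the criterion of Araki and Woods [21], $e^{-t}$ lies in the asymptotic ratio set. Since $t$ is arbitrary, $\mathcal A_p$ is type III$_1$. $\square$
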